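# The silting theorem from Morita's generator argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the silting theorem of Breaz and Modoi for infinitely generated two-term silting complexes, in both its derived and its module-theoretic form. The two terms of a silting complex $P$ together generate the module category. Morita's argument therefore inverts the evaluation map $\operatorname{Hom}^\bullet(P,X)\otimes_{\operatorname{End}^\bullet(P)}P\to X$ by a formula, at the level of complexes. The rest of the theorem follows from two short exact sequences.

## 1. The theorem

Let $R$ be a ring. Modules are right modules unless stated otherwise. Let $P=(P^{-1}\xrightarrow{\sigma}P^0)$ be a complex of projective modules, not necessarily finitely generated. Put
$$T=\operatorname{Coker}\sigma,\qquad \operatorname{Def}(M)=\operatorname{Coker}\operatorname{Hom}_R(\sigma,M),$$
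$$\mathcal T=\{M:\operatorname{Def}(M)=0\},\qquad \mathcal F=\{M:\operatorname{Hom}_R(T,M)=0\}.$$

As in [BM1], we assume that $P$ is a *good silting complex*:

* **Silting:** $\mathcal T$ is the class $\operatorname{Gen}T$ of quotients of direct sums of copies of $T$. In particular, $\mathcal T\cap\mathcal F=0$. (See [AMV, Theorem 4.9] for equivalent definitions.)
* **Good:** there is a triangle in $\mathbf D(R)$
$$R\xrightarrow{\ \alpha\ }P^{\oplus n}\xrightarrow{\ \beta\ }P'\longrightarrow R[1]\tag{$\dagger$}$$
in which $P'$ is a direct summand of a finite direct sum of copies of $P$.

Write $[X,X']$ for the total Hom complex over $R$. Let $A=[P,P]$ be the dg endomorphism algebra, and let $E=H^0A=\operatorname{End}_{\mathbf D(R)}(P)$. Since $H^1A=\operatorname{Def}(T)=0$, the inclusion of the truncation $B=A^{-1}\oplus Z^0A$ into $A$ is a quasi-isomorphism. The projection $p:B\to E$ gives a restriction functor $p_*:\mathbf D(E)\to\mathbf D(B)$ with left adjoint $p^*=-\otimes^{\mathbf L}_BE$.

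Put $Q^\vee=\operatorname{Hom}_{\mathbf D(R)}(Q,P)$. Since $\operatorname{Hom}_{\mathbf D(R)}(P',P[1])=0$, the triangle $(\dagger)$ gives an exact sequence of left $E$-modules
$$P'^\vee\xrightarrow{\ \beta^\vee\ }E^n\longrightarrow T\longrightarrow0.$$
So for an $E$-module $N$, the map $N\otimes_E\beta^\vee$ has cokernel $N\otimes_ET$. Denote its kernel by $\mathbf Z(N)$. The $R$-module structure on $\mathbf Z(N)$ is described after Lemma 2.

The theorem concerns the following full subcategories. Here $\mathcal S^\perp$ consists of the $Y$ with $\operatorname{Hom}(S,Y[i])=0$ for all $S\in\mathcal S$ and $i\in\mathbb Z$.
$$\begin{aligned}
\mathcal H&=\{X\in\mathbf D(R): H^{-1}X\in\mathcal F,\ H^0X\in\mathcal T,\ H^iX=0\text{ for }i\ne-1,0\},\\
\mathcal H(B)&=\{Y\in\mathbf D(B):H^iY=0\text{ for }i\neq0\},\\
\mathcal K&=\{Y\in\mathbf D(B):Y\otimes_B^{\mathbf L}P=0\},\\
\mathcal E&=\operatorname{Mod}E\cap p^*(\mathcal K)^\perp,\\
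\mathcal U&=\{N\in\operatorname{Mod}E:N\otimes_ET=0\},\\
\mathcal V&=\{N\in\operatorname{Mod}E:\operatorname{Hom}_E(U,N)=0\text{ for all }U\in\mathcal U\}.
\end{aligned}$$

**Theorem** (Breaz–Modoi [BM1, Theorems 4.2.1 and 4.3.2]).

1. *The functor $\operatorname{RHom}_R(P,-):\mathbf D(R)\to\mathcal K^\perp$ is an equivalence, with quasi-inverse $-\otimes^{\mathbf L}_BP$.*
2. *It restricts to an equivalence $\mathcal H\simeq\mathcal H(B)\cap\mathcal K^\perp$.*
3. *The functor $\operatorname{Hom}_{\mathbf D(R)}(P,-):\mathcal H\to\mathcal E$ is an equivalence, with quasi-inverse $p_*(-)\otimes^{\mathbf L}_BP$.*
4. *Restricting it to $\mathcal F[1]$ and to $\mathcal T$ gives pairs of quasi-inverse equivalences*
$$\operatorname{Def}:\mathcal F\rightleftarrows\mathcal U\cap\mathcal E:\mathbf Z,\qquad\quad \operatorname{Hom}_R(T,-):\mathcal T\rightleftarrows\mathcal V\cap\mathcal E:-\otimes_ET.$$

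## 2. Earlier proofs, and what is new

For compact $P$, the equivalences go back to Hoshino–Kato–Miyachi [HKM] and Buan–Zhou [BZ]. Xie–Yang–Zhang [XYZ] gave a dg proof of that case. The corresponding results for infinitely generated tilting modules are due to Bazzoni [Ba] and Bazzoni–Mantese–Tonolo [BMT].

The main difficulty is the full faithfulness in part 1. The proof in [BM1] quotes it from a general theorem of Nicolás and Saorín [NS, Theorem 6.4]. Over a field it also follows from Yang's recollement theorem [Ya]. For part 4, [BM1] also passes to $R/\operatorname{Ann}T$ and invokes Bazzoni's tilting theorem.

The most direct earlier proof of full faithfulness that I know is in [BM2, §2]. It constructs a morphism
$$\gamma:\operatorname{RHom}_R(P,X)\otimes^{\mathbf L}_AY\longrightarrow\operatorname{RHom}_R(\operatorname{RHom}_{A^{\rm op}}(Y,P),X).$$
Three thick-subcategory arguments then show that $\gamma$ is invertible for compact $Y$, that $P$ is compact over $A^{\rm op}$, and that $R\cong\operatorname{RHom}_{A^{\rm op}}(P,P)$. Finally, the resulting composite is identified with the derived counit.

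The new point here is that **over the untruncated algebra $A$, neither functor needs to be derived.**

* The ordinary evaluation map is an isomorphism of complexes, with an explicit inverse (Lemma 1). This does not use goodness.
* The ordinary tensor product $-\otimes_AP$ preserves acyclicity. This comes from the same exact sequence that identifies the inverse functors in part 4 (Lemma 2).

Thus the morphism $\gamma$, compactness, derived biduality and the identification of the counit are replaced by a one-line calculation. No tilting theorem is used. Unlike [NS] and [BM2], which allow a dg base, we use that $R$ is an ordinary ring, as it is in the Theorem.

The calculation in Lemma 1 is the classical one for generators in Morita theory [Mo]. The first sequence in Lemma 2 is standard (cf. [HKM, BZ]), and the second is an underived form, for arbitrary dg modules, of [BM1, Lemma 4.1.6]. The identification of the image in part 1 is the usual localization argument. All of these are proved below.

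Besides the Hom–tensor adjunctions, we quote only two general facts about dg algebras. Both are already part of the set-up in [BM1], and they serve only to translate between $A$, $B$ and $E$.

* **(a)** Restriction along a quasi-isomorphism of dg algebras is a triangle equivalence of derived categories [Ke, §6.1].
* **(b)** For a dg algebra $B$ concentrated in degrees $\le0$, the functor $H^0:\mathcal H(B)\to\operatorname{Mod}H^0B$ is an equivalence with quasi-inverse $p_*$ [KY, Proposition 2.1].

## 3. The proof

For a complex $X$ of $R$-modules and a dg $A$-module $Y$, put
$$GX=[P,X],\qquad FY=Y\otimes_AP.$$
These are the ordinary, underived functors. The functor $F$ is left adjoint to $G$, with unit $\eta(y)=(u\mapsto y\otimes u)$ and counit $\varepsilon(g\otimes u)=g(u)$.

**Lemma 1.** *For every $X$, the map $\varepsilon:FGX\to X$ is an isomorphism of complexes.*

*Proof.* Let $J\subseteq R$ be the sum of the images of all homomorphisms $P^i\to R$, for $i=-1,0$. Every map $P^i\to R/J$ lifts to $R$, and is therefore zero. Hence $R/J\in\mathcal T\cap\mathcal F=0$. So there are finitely many homogeneous $f_j\in[P,R]$ and $u_j\in P$ with
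$$\sum_jf_j(u_j)=1.$$
For $x\in X$, let $xf_j\in[P,X]$ be the map $v\mapsto x\,f_j(v)$, and put
$$s(x)=\sum_j xf_j\otimes u_j.$$
Then $\varepsilon s(x)=x$. For $u\in P$, the map $uf_j$ belongs to $A$, so
$$s\varepsilon(g\otimes u)=\sum_j\bigl(g\circ uf_j\bigr)\otimes u_j=\sum_jg\otimes u\,f_j(u_j)=g\otimes u.$$
Thus the chain map $\varepsilon$ is bijective. ∎

The maps $uf_j$ need not lie in $B$. This is why we work over $A$.

**Lemma 2.** *For all $X$, $Y$ and $i$ there are natural exact sequences*
$$0\to\operatorname{Def}(H^{i-1}X)\to H^i(GX)\to\operatorname{Hom}_R(T,H^iX)\to0,\tag{G}$$
$$0\to H^i(Y)\otimes_ET\to H^i(FY)\to\mathbf Z(H^{i+1}Y)\to0.\tag{F}$$

*Proof.* Apply $[-,X]$ to the cone triangle $P^{-1}\xrightarrow{\sigma}P^0\to P\to P^{-1}[1]$. By projectivity, $H^i[P^j,X]=\operatorname{Hom}_R(P^j,H^iX)$. The long exact cohomology sequence therefore breaks into the sequences (G). The surjection in (G) is the $E$-linear map $[g]\mapsto H^0(g)$.

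For (F), we may take $\alpha$ to be a chain map and $P'$ to be its cone. The terms of $(\dagger)$ are then bounded complexes of projectives. Hence $(\dagger)$ is a triangle in the homotopy category, and $P'$ is a summand there of some $P^{\oplus m}$.

Apply to $(\dagger)$ the contravariant triangle functor $\Phi=Y\otimes_A[-,P]$ between homotopy categories. We have $\Phi(R)=FY$ and $\Phi(P)=Y$. The natural map
$$H^i(Y)\otimes_EH^0[Q,P]\to H^i\Phi(Q),\qquad[y]\otimes[f]\mapsto[y\otimes f],$$
is bijective for $Q=P$, and so by additivity for $Q=P^{\oplus n}$ and $Q=P'$. It identifies $H^i\Phi(\beta)$ with $H^i(Y)\otimes_E\beta^\vee$, whose cokernel is $H^i(Y)\otimes_ET$ and whose kernel is $\mathbf Z(H^iY)$. The long exact cohomology sequence therefore breaks into the sequences (F). The injection in (F) is the $R$-linear map $[y]\otimes[u]\mapsto[y\otimes u]$. ∎

By Lemma 2, $F$ and $G$ preserve acyclicity. They therefore pass to the derived categories together with $\eta$ and $\varepsilon$, and remain adjoint. Identify $\mathbf D(A)$ with $\mathbf D(B)$ by (a). Then $G=\operatorname{RHom}_R(P,-)$, and $F\cong-\otimes^{\mathbf L}_BP$ by uniqueness of left adjoints.

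In particular, for any $E$-module $N$, the connecting map in (F) is an isomorphism $H^{-1}(p_*N\otimes^{\mathbf L}_BP)\cong\mathbf Z(N)$. As in [BM1], this makes $\mathbf Z(N)$ an $R$-module. Explicitly, left multiplication by $r\in R$ extends to an endomorphism $(r,a,b)$ of $(\dagger)$, because $\operatorname{Hom}_{\mathbf D(R)}(P',P[1])=0$. By naturality of connecting maps, $r$ acts as $1\otimes b^\vee$.

### Proof of the Theorem

**Part 1.** By Lemma 1 the counit is invertible, and by adjunction $GX\in\mathcal K^\perp$ for all $X$. For any $Y$, the identity $\varepsilon_{FY}\circ F\eta_Y=1$ shows that $F\eta_Y$ is invertible. So the cone $W$ of $\eta_Y:Y\to GFY$ lies in $\mathcal K$. If $Y\in\mathcal K^\perp$, then $W$ also lies in $\mathcal K^\perp$. Hence $W=0$ and $\eta_Y$ is invertible.

**Part 2.** By (G), $GX\in\mathcal H(B)$ if and only if $H^jX\in\mathcal T$ for all $j\ne-1$ and $H^jX\in\mathcal F$ for all $j\neq0$. Since $\mathcal T\cap\mathcal F=0$, this says exactly that $X\in\mathcal H$.

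**Part 3.** We have $H^0GX=\operatorname{Hom}_{\mathbf D(R)}(P,X)$. By the adjunction $p^*\dashv p_*$, an $E$-module $N$ lies in $\mathcal E$ if and only if $p_*N\in\mathcal K^\perp$. So part 3 follows from part 2 and (b).

**Part 4.** For an $R$-module $M$ we have $H^0G(M[1])=\operatorname{Def}(M)$ and $H^0GM=\operatorname{Hom}_R(T,M)$. Moreover,
$$\operatorname{Hom}_R(T,M)\in\mathcal V,\tag{$*$}$$
because $\operatorname{Hom}_E(U,\operatorname{Hom}_R(T,M))=\operatorname{Hom}_R(U\otimes_ET,M)=0$ for $U\in\mathcal U$.

Let $X\in\mathcal H$, and let $N=H^0GX$ be the corresponding object of $\mathcal E$. Lemma 1 and (F), applied to $Y=GX$, give natural $R$-linear isomorphisms
$$H^0X\cong N\otimes_ET,\qquad H^{-1}X\cong\mathbf Z(N).\tag{$**$}$$
The first shows that $X\in\mathcal F[1]$ if and only if $N\in\mathcal U$.

If $X\in\mathcal T$, then $N\in\mathcal V$ by $(*)$. Conversely, suppose $N\in\mathcal V$. Under part 3, the truncation map $(H^{-1}X)[1]\to X$ corresponds to a map from a module in $\mathcal U$ to $N$, so it is zero. It also induces an isomorphism on $H^{-1}$. Hence $H^{-1}X=0$ and $X\in\mathcal T$.

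This gives both equivalences, and $(**)$ identifies their quasi-inverses. ∎

## 4. Complements

The proof of the Theorem is complete. The same two sequences also describe $\mathcal E$ without dg algebras. For tilting modules such a description is in [Ba]; I have not seen it stated for silting complexes.

**Proposition.** *Let $\mathcal N=\{L\in\operatorname{Mod}E: L\otimes_ET=0=\mathbf Z(L)\}$. Then $\mathcal K$ consists of the dg modules whose cohomology modules all lie in $\mathcal N$, and*
$$\mathcal E=\{N:\operatorname{Hom}_E(L,N)=0=\operatorname{Ext}^1_E(L,N)\text{ for all }L\in\mathcal N\}.$$

*Proof.* The first claim is immediate from (F). Identify $\operatorname{Mod}E$ with $\mathcal H(B)$, so that $\mathcal N\subseteq\mathcal K$.

Let $N\in\mathcal E$ and $L\in\mathcal N$. All morphisms $L\to N$ and $L\to N[1]$ in $\mathbf D(B)$ vanish. Hence $\operatorname{Hom}_E(L,N)=0$. Also, the triangle attached to any extension $0\to N\to N'\to L\to0$ splits, so the extension splits by (b).

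Conversely, suppose $N$ satisfies both vanishing conditions, and put $X=FN$. By (F), $X$ has cohomology only in degrees $-1$ and $0$, and $H^0X=N\otimes_ET\in\operatorname{Gen}T=\mathcal T$. By (G) and $(*)$, $GX$ has cohomology only in degrees $-1$ and $0$, and $H^{-1}GX\in\mathcal V$. The cone $W\in\mathcal K$ of $\eta_N$ gives an exact sequence
$$0\to H^{-1}GX\to H^{-1}W\to N\to H^0GX\to H^0W\to0.$$
Since $H^{-1}W\in\mathcal N$, the map $H^{-1}W\to N$ is zero. So $H^{-1}GX\cong H^{-1}W$ lies in $\mathcal U\cap\mathcal V=0$. Thus $GX\in\mathcal H(B)\cap\mathcal K^\perp$, that is, $H^0GX\in\mathcal E$. Finally $\operatorname{Ext}^1_E(H^0W,N)=0$, so $N$ is a summand of $H^0GX$ and lies in $\mathcal E$. ∎

**The compact case.** If $P$ is also compact, it lies in the thick subcategory of the homotopy category generated by $R$. So if $\Phi(R)=FY$ is acyclic, then $\Phi(P)=Y$ is acyclic too. Hence $\mathcal K=0$ and $\mathcal E=\operatorname{Mod}E$, which gives the equivalences of [BM1, Corollary 4.3.3].
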